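\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remark}[lemma]{REMARK}

\newcommand{\reald}{{\mathbb R^d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\und}{\quad\mbox{ and }\quad}

\title{A short proof of the criterion\\ for unavoidable collections of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a conservative Hunt process on $\mathbb R^d$ with Green function $g(|x-y|)$,
where $g$ is decreasing and has a lower decay property. A~theorem of W.\,Hansen says that a union
of suitably separated balls $B(z,r_z)$ is hit almost surely, from every starting point,
if $\sum_z g(|z|)/g(r_z)=\infty$.

We deduce this from an elementary bound for a single potential, which covers
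balls at all distances from the origin at once. Beyond that, only the strong Markov property is used:
there is no decomposition into shells, no exit estimate, no capacity and no Wiener test.
The argument gives a sufficient condition that involves no separation hypothesis, and
this also yields the integral test for regularly located balls.
\end{abstract}

\section{Introduction and main results}

Let $\mathfrak X=(\Omega,\mathfrak M,\mathfrak M_t,X_t,\theta_t,P^x)$ be a Hunt process on $\reald$, $d\ge1$,
whose transition semigroup $\mathbb P=(P_t)_{t>0}$ satisfies $P_t1=1$. We assume that, for Borel functions $f\ge0$,
\[
   Vf(x):=E^x\int_0^\infty f(X_t)\,dt=\int g(|x-\xi|)f(\xi)\,d\xi,\qquad x\in\reald,
\]
where $g\colon[0,\infty)\to(0,\infty]$ is decreasing, is finite on $(0,\infty)$, and satisfies one further condition.
\begin{itemize}
\item[\rm(LD)] \emph{Lower decay property}: For some $R_0\ge0$ and $C_G\ge1$,
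\[
    d\int_0^r s^{d-1}g(s)\,ds\le C_G\,r^dg(r)\qquad\mbox{whenever } r>R_0.
\]
\end{itemize}
Every process considered by Hansen in \cite{H1} is of this kind. Examples are transient Brownian motion and
transient isotropic stable and geometric stable processes (see \cite[Section~2]{H1}). The
upper decay property (UD) imposed in \cite{H1} will not be needed.

We write $T_A:=\inf\{t\ge0\colon X_t\in A\}$ and call a Borel set $A$ \emph{unavoidable} if
$P^x[T_A<\infty]=1$ for all $x\in\reald$.

Throughout, $Z$ is an infinite set in $\reald$ such that $0\notin Z$ and every bounded set contains
only finitely many points of $Z$. We are given pairwise disjoint open balls $B_z:=B(z,r_z)$, $z\in Z$, with $r_z>R_0$, and we put
\[
     \delta_z:=\operatorname{dist}(z,Z\setminus\{z\}).
\]
In this notation, the \emph{separation condition} of \cite{H1} reads
\begin{equation}\label{separation}
     \inf\nolimits_{z\in Z}\ \frac{\delta_z^d}{|z|^d}\,\frac{g(r_z)}{g(|z|)}>0 .
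\end{equation}
The balls are \emph{regularly located} if there are $\ve,R>0$ and a decreasing function
$\phi\colon[0,\infty)\to(0,\infty)$ such that
\begin{itemize}
\item[\rm(a)] $\delta_z\ge\ve$ for all $z\in Z$,
\item[\rm(b)] the balls $B(z,R)$, $z\in Z$, cover $\reald$,
\item[\rm(c)] $r_z=\phi(|z|)$ for all $z\in Z$.
\end{itemize}

Our purpose is to give a short proof of the main theorem of \cite{H1}.

\begin{theorem}\label{main}
Assume \eqref{separation} and $\sum_{z\in Z}g(|z|)/g(r_z)=\infty$. Then the union of the balls $B_z$ is unavoidable.
\end{theorem}

It takes no more work to prove a statement from which separation has disappeared. Let
\begin{equation}\label{wz}
     w_z:=\min\Bigl\{\frac{g(|z|)}{g(r_z)},\ \frac{\delta_z^d}{|z|^d}\Bigr\},\qquad z\in Z.
\end{equation}

\begin{theorem}\label{general}
If $\sum_{z\in Z}w_z=\infty$, then the union of the balls $B_z$ is unavoidable.
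\end{theorem}

This contains Theorem \ref{main}, since \eqref{separation} means that $w_z\ge\eta\, g(|z|)/g(r_z)$ for some
$\eta>0$ and all $z\in Z$. It also gives the second main result of \cite{H1}, without the separate
treatment of the case where \eqref{separation} fails.

\begin{corollary}\label{regular}
For regularly located balls, the union is unavoidable exactly when
\[
      \int_1^\infty\frac{r^{d-1}g(r)}{g(\phi(r))}\,dr=\infty.
\]
\end{corollary}

\begin{remark}{\rm
1. For Brownian motion, Corollary \ref{regular} is due to Carroll and Ortega-Cerd\`a \cite{COC}, who also obtained
Theorem \ref{main} under a more restrictive separation hypothesis. With \eqref{separation}, that case is
\cite[Theorem 6]{GG}. Mimica and Vondra\v cek \cite{MV} passed to isotropic unimodal L\'evy processes
with a lower scaling property. After \cite{H1}, Hansen \cite{H2} extended both results to metric spaces,
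already without (UD). For Brownian motion, Theorem~\ref{general} can be recovered from Theorem~\ref{main} by shrinking the radii.

2. All these proofs estimate one shell around the origin at a time and then have to combine the shells.
In \cite{COC,MV,H1}, this is done by following the process through a sparse sequence of shells.
In \cite{GG,H2}, it is done by a Wiener test at infinity, together with quasi-additivity of capacity.
Here that second stage is absent. By Proposition~\ref{key}, for finitely many balls, however they are spread over the shells,
a suitable sum of their potentials is at most a constant times $2+\sum w_z$ everywhere, and at least a constant times $\sum w_z$ at
the starting point.

3. The individual devices are known. Sums of potentials of balls serve as test functions in \cite{COC,MV,H1}, and
Lemma \ref{markov},1 is applied to one ball in \cite[Lemma~2.5]{MV}. Spreading masses over
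larger disjoint balls goes back to Aikawa and Borichev \cite[Theorem 3]{AB}. The zero-one law, Lemma~\ref{markov},2, is
\cite[Proposition 2.3]{HN}. It was brought to this problem in \cite{H1}, and the argument closest to ours is
\cite[Proposition 5.2]{H1}, where it is combined with a test potential for one shell of regularly located balls.
Bounding the effect of remote masses by their potential at a reference point is familiar from proofs of Wiener's test
(see \cite[Section 3]{H2}), and one measure is used for all scales in the Martin capacity of \cite{BPP}.
No result of these papers is assumed below.
}
\end{remark}

Section 2 contains two elementary lemmas, and Section 3 the proof of Theorem~\ref{general}, hence of Theorem \ref{main}.
Section 4 is needed only for Corollary~\ref{regular}.

\section{Potential theory of {\boldmath$\mathbb P$}}

The process enters only through the following standard facts.

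\begin{lemma}\label{markov}
Let $A\subset\reald$ be open.
\begin{itemize}
\item[\rm1.] If a Borel function $f\ge0$ vanishes outside $A$ and $Vf\le K<\infty$ on $\reald$, then
$Vf(x)\le K\,P^x[T_A<\infty]$ for all $x\in\reald$.
\item[\rm2.] If $\inf_{x\in\reald}P^x[T_A<\infty]>0$, then $A$ is unavoidable.
\end{itemize}
\end{lemma}

\begin{proof}
1. We have $f(X_t)=0$ for $t<T_A$. So, by the strong Markov property,
\begin{equation}\label{strong}
     Vf(x)=E^x[Vf(X_{T_A});\,T_A<\infty].
\end{equation}

2. Let $h(x):=P^x[T_A=\infty]$, so that $\gamma:=\sup h<1$. For $t>0$, we have $X_t\in\reald$ almost surely, and the Markov property gives
\[
     h(x)=E^x[h(X_t);\,T_A>t]\le\gamma\,P^x[T_A>t].
\]
Letting $t\to\infty$ we get $h\le\gamma h$, that is, $h=0$.
\end{proof}

Let $|B|$ be the volume of a ball $B$, and define
\[
     c:=8^dC_G,\qquad \Phi(r):=\int_{B(0,r)}g(|\xi|)\,d\xi,\qquad u_B:=\frac{V1_B}{|B|}.
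\]
Thus $u_B(y)$ is the mean value of $g(|y-\cdot|)$ on $B$. In polar coordinates, (LD) becomes
\begin{equation}\label{Phi}
     \Phi(r)\le C_G\,|B(0,r)|\,g(r),\qquad r>R_0.
\end{equation}
In particular, the increasing function $\Phi$ is finite and strictly positive on $(0,\infty)$.
Since $|B(0,r/8)|\,g(r/8)\le\Phi(r/8)\le\Phi(r)$, we also have
\begin{equation}\label{doubling}
     g(r/8)\le c\,g(r),\qquad r>R_0.
\end{equation}

\begin{lemma}\label{ball}
If $B=B(z,r)$ with $r>R_0$, then, for all $y\in\reald$,
\[
     g(|y-z|+r)\le u_B(y)\le c\,g\bigl(\max\{r,|y-z|/2\}\bigr).
\]
\end{lemma}

\begin{proof}
The lower bound holds because $g$ is decreasing. So does the upper bound if $|y-z|\ge2r$, for then
$|y-\cdot|\ge|y-z|/2\ge r$ on $B$. If $|y-z|<2r$, then $B\subset B(y,3r)$, and \eqref{Phi} gives
$u_B(y)\le\Phi(3r)/|B|\le3^dC_G\,g(3r)\le c\,g(r)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}

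\begin{proposition}\label{key}
Let $F$ be a finite subset of $Z$ such that $r_z\le|z|$ for all $z\in F$, and let
\[
     S:=\sum\nolimits_{z\in F}w_z,\qquad p_z:=\frac{w_z}{g(|z|)}\,u_{B_z},\qquad p:=\sum\nolimits_{z\in F}p_z .
\]
Then $p\le c^2(S+2)$ on $\reald$. If $|x|\le|z|$ for all $z\in F$, then $p(x)\ge S/c$.
\end{proposition}

\begin{proof}
Note that $|z|>R_0$ for $z\in F$. For $x$ as in the statement, Lemma \ref{ball} and \eqref{doubling} yield
$u_{B_z}(x)\ge g(3|z|)\ge g(|z|)/c$. Hence $p(x)\ge S/c$.

For the upper bound, fix $y\in\reald$ and put $\rho:=|y|/2$. By Lemma \ref{ball} and \eqref{wz},
\begin{equation}\label{pz}
     p_z(y)\le c\und p_z(y)\le c\,\frac{w_z}{g(|z|)}\,g(|y-z|/2),\qquad z\in F.
\end{equation}
The balls $D_z:=B(z,\delta_z/2)$ are pairwise disjoint. Each $z\in F$ falls under at least one of three cases.

(i) $y\in D_z$. There is at most one such $z$, and it contributes at most $c$ to $p(y)$.

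(ii) $|y-z|\ge\rho$. Then $|z|\le|y|+|y-z|\le3|y-z|$, so $p_z(y)\le c^2w_z$, by \eqref{pz} and \eqref{doubling}.
Together these points contribute at most $c^2S$.

(iii) $\delta_z/2\le|y-z|<\rho$. Then $|z|>\rho$, and hence, by \eqref{wz} and \eqref{Phi},
\[
     \frac{w_z}{g(|z|)}\le\frac{2^d\,|D_z|}{|B(0,|z|)|\,g(|z|)}
     \le\frac{2^dC_G\,|D_z|}{\Phi(|z|)}\le\frac{2^dC_G\,|D_z|}{\Phi(\rho)}.
\]
Every $\xi\in D_z$ satisfies $|y-\xi|\le2|y-z|<2\rho$. So $D_z\subset B(y,2\rho)$ and, by \eqref{pz},
\[
     p_z(y)\le\frac{2^dC_G\,c}{\Phi(\rho)}\int_{D_z}g(|y-\xi|/4)\,d\xi .
\]
As the $D_z$ are disjoint, the sum of these integrals is at most
\[
     \int_{B(y,2\rho)}g(|y-\xi|/4)\,d\xi=4^d\,\Phi(\rho/2)\le4^d\,\Phi(\rho).
\]
Hence these points contribute at most $8^dC_G\,c=c^2$.

Altogether, $p(y)\le c+c^2S+c^2\le c^2(S+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $A$ be the union of the balls $B_z$, and let $x\in\reald$. At most one of the balls contains the origin, so
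$|z|\ge\max\{|x|,r_z\}$ for all but finitely many $z\in Z$. Since $\sum_{z\in Z}w_z=\infty$, we can choose a finite set $F$ of
such points with $S\ge2$. The function $p$ of Proposition \ref{key} has the form $Vf$, where $f\ge0$ vanishes outside~$A$.
By Lemma \ref{markov},1,
\[
     P^x[T_A<\infty]\ge\frac{S/c}{c^2(S+2)}\ge\frac1{2c^3}.
\]
This bound does not depend on $x$. By Lemma \ref{markov},2, the set $A$ is unavoidable.
\end{proof}

As observed in Section 1, Theorem \ref{main} follows.

\section{Proof of Corollary \ref{regular}}

We need the converse of Theorem \ref{main}. It is known (see \cite[Theorem 6.8]{HN}), but Section 2 provides a quick proof.

\begin{proposition}\label{converse}
If $\sum_{z\in Z}g(|z|)/g(r_z)<\infty$, then the union $A$ of the balls $B_z$ is not unavoidable.
\end{proposition}

\begin{proof}
Let $q_z:=u_{B_z}/g(r_z)$ and $q:=\sum_{z\in Z}q_z$, so that $q=Vf$ for some Borel function $f\ge0$.
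By Lemma \ref{ball} and \eqref{doubling}, $q_z\ge1/c$ on the closure of $B_z$. The paths being right continuous,
\eqref{strong} shows that $P^x[T_{B_z}<\infty]\le c\,q_z(x)$. Summing over $z$,
\[
     P^x[T_A<\infty]\le c\,q(x),\qquad x\in\reald.
\]
Again by Lemma \ref{ball} and \eqref{doubling}, $q_z(0)\le c$ for all $z$, and $q_z(0)\le c^2g(|z|)/g(r_z)$ if $|z|>R_0$.
Hence $q(0)<\infty$, and so $P_tq(0)=\int_t^\infty P_sf(0)\,ds\to0$ as $t\to\infty$. Since $P_t1=1$, there is a point $x$
with $q(x)<1/c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{regular}]
Comparing volumes, we see from (a) and (b) that, for large $n$, the number of $z\in Z$ with $2^n\le|z|<2^{n+1}$ lies between two
strictly positive constant multiples of $2^{nd}$. Therefore, for any decreasing function $k\colon(0,\infty)\to(0,\infty)$,
\begin{equation}\label{condense}
     \sum_{z\in Z}k(|z|)=\infty\iff\sum_{n\ge0}2^{nd}k(2^n)=\infty\iff\int_1^\infty r^{d-1}k(r)\,dr=\infty.
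\end{equation}
The function $h(r):=g(r)/g(\phi(r))$ is decreasing, and $h(|z|)=g(|z|)/g(r_z)$, by (c).

If $\int_1^\infty r^{d-1}h(r)\,dr<\infty$, then \eqref{condense} and Proposition \ref{converse} show that the union is not unavoidable.

If the integral diverges, then so does $\sum_n2^{nd}h(2^n)$, and hence so does $\sum_n\min\{2^{nd}h(2^n),\ve^d\}$.
Applying \eqref{condense} to $k(r):=\min\{h(r),(\ve/r)^d\}$ we obtain $\sum_{z\in Z}k(|z|)=\infty$.
By (a), $w_z\ge k(|z|)$. Thus the union is unavoidable, by Theorem \ref{general}.
\end{proof}

\end{document}
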